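\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}[thm]{Assumption}
\newtheorem{exm}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\wh}{\widehat}
\newcommand{\osc}{\operatorname{osc}}

\title{\Large Jump Type Stochastic Differential Equations without the Strong Feller Property: The Critical Index for Uniqueness of the Invariant Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
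\maketitle

\begin{abstract}
We study stochastic differential equations in $\R^d$, $d\ge2$, with a non-Lipschitz drift, additive pure jump L\'evy noise and state-dependent jump intensities, under a Foster--Lyapunov condition. The small jumps of the noise are comparably active in all directions, but the L\'evy measure needs no density and no scaling property. We prove that the invariant probability measure is unique if the Blumenthal--Getoor index of the noise exceeds $2d/(d+1)$, although the strong Feller property may fail. This threshold is exact. For every positive index up to and including $2d/(d+1)$, we construct an irreducible Feller equation of the same class with two invariant probability measures.

\bigskip
\noindent{\bf Running Title.} The Critical Index for Unique Ergodicity

\bigskip
\noindent{\bf 2020 Mathematics Subject Classification.} 60H10, 60J25, 60J76, 37A25.
\end{abstract}

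\section{Introduction}

Let $d\ge2$, and let $L$ be a L\'evy process in $\R^d$ with L\'evy measure $\nu$ and no Gaussian part. Let $\mathcal N$ be an independent Poisson random measure on $[0,\infty)\times\R^d\times(0,\infty)$ with intensity $\d t\,\nu(\d u)\,\d v$. Given Borel functions $b:\R^d\to\R^d$ and $\kappa:\R^d\times\R^d\to[0,\infty)$, consider the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\d X(t)=b(X(t))\,\d t+\d L(t)+\int u\,I_{\{v\le\kappa(X(t-),u)\}}\,\mathcal N(\d t,\d u,\d v).
\end{equation}
From the state $x$, the solution jumps by $u$ at rate $(1+\kappa(x,u))\nu(\d u)$. A Lyapunov function gives an invariant probability measure. We ask how active the noise must be for this measure to be unique.

When a uniformly elliptic Brownian term is present, the answer is well understood. Xi and Zhu \cite{XZ} treat jump type SDEs with non-Lipschitz coefficients. They obtain the strong Feller property and irreducibility from the Brownian term, and deduce uniqueness and exponential ergodicity. In \cite[Remark 5.5]{XZ} they point out that a degenerate diffusion matrix calls for conditions on the jumps.

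Several such conditions are known. One can use stable type noise \cite{XieZ}, or couplings based on an overlap between $\nu$ and its translates \cite{Majka,LuoW,LMW}. Smooth densities follow from Orey's condition, a power lower bound on the variance of the jumps at \emph{every} small scale \cite{Orey,Picard}. Kulik \cite{Kulik} allows arbitrary L\'evy measures, and obtains a Doeblin condition from the randomness of the jump times when a differentiable drift is non-degenerate. Finally, irreducibility holds under very mild assumptions, and it gives uniqueness if the semigroup is also equicontinuous \cite{WYZZ}. These methods do not decide the question for a singular $\nu$ that is active only along a sparse sequence of scales, if the dynamics supplies neither smoothing nor contraction.

This paper answers the question in terms of the Blumenthal--Getoor index. Put
\[
\alpha:=\inf\Bigl\{p>0:\int_{|u|\le1}|u|^p\,\nu(\d u)<\infty\Bigr\},\qquad \alpha_d:=\frac{2d}{d+1}.
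\]
Theorem \ref{thm-unique} shows that \emph{the invariant probability measure is unique if $\alpha>\alpha_d$}. The only other requirement on the small jumps of $L$ is that they be balanced among directions. This holds, for instance, whenever $L$ has independent, identically distributed, symmetric coordinates. The drift may be non-Lipschitz and superlinear, or it may vanish. In this generality there need be no convergence in total variation (Example \ref{exm}).

Theorem \ref{thm-counter} shows that \emph{uniqueness can fail for every $\alpha\in(0,\alpha_d]$}, under the same assumptions and for an irreducible process. Since $\alpha_d>1$, even noise of unbounded variation in every direction does not suffice. Non-uniqueness for other jump processes is known. Kulik \cite[Section 5]{Kulik} shows that his non-degeneracy condition cannot simply be dropped. Czudek \cite{Czudek} constructs random walks by a translation of a torus, with place-dependent probabilities, that are not uniquely ergodic, in contrast with the theorem of Conze and Guivarc'h on the circle \cite{CG}. To our knowledge, neither a counterexample with balanced noise of infinite activity nor a critical index has appeared before. Multiplicative noise and the case $d=1$ are not treated here.

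The value $\alpha_d$ has a simple heuristic explanation. At an active scale $r$, the jumps of size at most $r$ spread the solution over a distance $r^{1-\alpha/2}$ in unit time. The process then resembles a chain with $n=r^{-d(1-\alpha/2)}$ states. Its position below the scale $r$ may be remembered for a very long time, but it affects the transition probabilities only by a relative error $\eta=r^{\alpha/2}$. By a theorem of O'Cinneide \cite{OC}, such errors change the stationary law of a finite chain by $O(n\eta)$, however slowly the chain mixes. The product $n\eta$ tends to zero exactly when $\alpha>\alpha_d$.

Our proof replaces O'Cinneide's theorem by an estimate for the Poisson equation that involves no spectral gap (Lemma \ref{lem-count}). It also uses a coupling that steers one solution towards another and pays for the steering by a change of measure. This idea comes from the generalized couplings of \cite{HMS,KS}; here the control consists of extra small jumps. In the counterexample, each scale stores one bit and passes it to the next larger scale. Such hierarchies are familiar from the work of Bramson and Kalikow \cite{BK}. The new ingredient is the mechanism of Lemma \ref{lem-block}, which attains the amplification $n\eta$.

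Section \ref{sec-wp} deals with well-posedness and the existence of invariant measures. Section \ref{sec-unique} proves uniqueness above the critical index, and Section \ref{sec-counter} constructs the counterexamples. Two technical proofs are placed in Appendix \ref{sec-app}.

We write $x\cdot y$ for the inner product, $a^\pm$ for positive and negative parts, $\mu(f)=\int f\,\d\mu$ and $\osc f=\sup f-\inf f$. The vectors $e_1,\dots,e_d$ form the standard basis, and $\T^d=\R^d/\Z^d$. Any constant drift of $L$ is included in $b$, so that \eqref{sde} has generator
\begin{align*}
\LL f(x)={}&b(x)\cdot Df(x)+\int\bigl[f(x+u)-f(x)-u\cdot Df(x)I_{\{|u|<1\}}\bigr]\nu(\d u)\\
&+\int[f(x+u)-f(x)]\,\kappa(x,u)\,\nu(\d u).
\end{align*}

\section{Well-Posedness and Existence of Invariant Measures}\label{sec-wp}

Our condition on the coefficients is of the same type as \cite[Assumption 2.3]{XZ}.

\begin{Assumption}\label{A-coef}
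The function $b$ is continuous, and for all $x,z,u\in\R^d$,
\begin{gather}
(x-z)\cdot(b(x)-b(z))\le|x-z|\,\rho(|x-z|),\label{drift}\\
|\kappa(x,u)-\kappa(z,u)|\le\theta(u)|x-z|,\qquad \kappa(x,u)\le\theta(u)\bigl(1+|x|I_{\{|u|\ge1\}}\bigr).\label{kappa}
\end{gather}
Here $\theta\ge0$ is Borel and $\int|u|\theta(u)\,\nu(\d u)<\infty$. The function $\rho$ is concave, nondecreasing and vanishes only at $0$. It satisfies $\int_{0+}\d s/\rho(s)=\infty$, and $\rho(s)=O(s^\gamma)$ as $s\to0$ for each $\gamma<1$.
\end{Assumption}

The moduli $s\log\frac1s$ and $s\log\frac1s\log\log\frac1s$ are admissible. So are drifts such as $b_i(x)=-x_i^{1/3}-x_i^3$.

\begin{Assumption}\label{A-lyap}
There are $c_1,c_2>0$ and a $C^2$ function $W\ge1$ such that $W(x)\to\infty$ as $|x|\to\infty$, the function $x\mapsto\int_{|u|\ge1}W(x+u)(1+\kappa(x,u))\nu(\d u)$ is locally bounded, and $\LL W\le-c_1W+c_2$.
\end{Assumption}

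\begin{lem}\label{lem-wp}
Under Assumption \ref{A-coef}, equation \eqref{sde} has a pathwise unique non-exploding strong solution from every starting point. Its semigroup $P_t$ is Feller, that is, it preserves $C_b(\R^d)$.
\end{lem}

The standard proof is recalled in Appendix \ref{sec-app}. Weak solutions of the SDE correspond to solutions of the martingale problem \cite{Kurtz}, so the latter is well posed too. If Assumption \ref{A-lyap} also holds, then It\^o's formula and Fatou's lemma give
\begin{equation}\label{lyap}
P_tW\le e^{-c_1t}W+c_2/c_1 .
\end{equation}
Hence the time averages of the law of $X$ are tight for every compactly supported initial law. By the Feller property, their limit points are invariant.

\section{Uniqueness of the Invariant Measure}\label{sec-unique}

Put $V(r):=\int_{|u|\le r}|u|^2\nu(\d u)$.

\begin{Assumption}\label{A-bal}
There is $c_0>0$ such that $\int_{|u|\le r}((e\cdot u)^+)^2\,\nu(\d u)\ge c_0V(r)$ for all unit vectors $e$ and all small $r$.
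\end{Assumption}

\begin{Assumption}\label{A-theta}
For each $q\in(0,\alpha)$ there is $C_q$ such that $\theta(u)\le C_q(1\wedge|u|)^{q-1}$.
\end{Assumption}

Assumption \ref{A-bal} plays the role of ellipticity. It compares directions and says nothing about different scales. Assumption \ref{A-theta} prevents the state dependence from being concentrated on exceptionally rare jumps. It holds for $\theta(u)=C(1\wedge|u|)^{p-1}$ whenever this function is admissible in Assumption \ref{A-coef}. Theorem \ref{thm-counter}(ii) shows that it cannot be dropped.

\begin{thm}\label{thm-unique}
Suppose that Assumptions \ref{A-coef}, \ref{A-lyap}, \ref{A-bal} and \ref{A-theta} hold, and that $\alpha>2d/(d+1)$. Then \eqref{sde} has exactly one invariant probability measure $\mu$. Moreover $t^{-1}\int_0^tP_s(x,\cdot)\,\d s\to\mu$ weakly as $t\to\infty$, for every $x\in\R^d$.
\end{thm}

The rest of the section proves this theorem.

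\subsection{An embedded chain and a coupling}

Fix $q\in(\alpha_d,\alpha)$. There is a sequence $r\to0$ along which
\begin{equation}\label{good}
V(r)\ge r^{2-q}.
\end{equation}
Otherwise, summing over dyadic shells would give $\int_{|u|\le1}|u|^p\nu(\d u)<\infty$ for all $p>q$. For $r$ in this sequence, set
\[
\Lambda=r^{-\delta},\qquad \e=\Lambda^3r,\qquad S=\Lambda r^{q/2-1},\qquad N=\lceil\Lambda S^2\rceil .
\]
Note that $S\ge\Lambda$. The inequality $q>\alpha_d$ says that $(d+1)(1-q/2)<1$. We can therefore fix $\delta>0$ so small that
\begin{equation}\label{small}
\Lambda^{2d+2}\e S^{d+1}\to0,\qquad\text{and in particular}\qquad\Lambda^2\e S^3\to0 .
\end{equation}
Let $B_0\subset B$ be the closed balls about the origin of radii $R$ and $R+1$, where $R$ is large and fixed. All statements below are for small $r$ in the sequence. The positive constants $c,C$ may change from line to line. They may depend on the equation and on $q,\delta,R$, but not on $r$ or on starting points in $B$.

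Define
\[
\zeta(x)=\sqrt N\,\bigl(1\wedge\operatorname{dist}(x,B_0)\bigr),\qquad\chi(x)=\tfrac12e^{-\zeta(x)^2}.
\]
At each integer time $n\ge1$, toss a coin with success probability $\chi(X(n))$. Let $T$ be the time of the first success.

Put $W'=W+2c_2/c_1$. If $R$ is large, \eqref{lyap} gives $(1-\chi)P_1W'\le\gamma W'$ with a constant $\gamma<1$. On $B_0$ this holds because $\chi=\frac12$, and off $B_0$ because $W$ is large. Iterating gives $\P_x(T>n)\le\gamma^nP_1W'(x)$. Also $\P_x(\zeta(X(T))^2>t)\le e^{-t}\E_xT$. Hence
\begin{equation}\label{Ttail}
\P_x\bigl(T+\zeta(X(T))^2>t\bigr)\le Ce^{-ct},\qquad x\in B .
\end{equation}

Let $\wh P(x,\cdot)$ be the law of $X(T)$. Suppose $\mu$ is an invariant probability measure with $\mu(B_0)\ge\frac12$. The first return map of a stationary sequence preserves the conditioned measure. Applying this to the chain together with its coins, we find that
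\begin{equation}\label{muhat}
\wh\mu:=\chi\mu/\mu(\chi)\quad\text{satisfies}\quad\wh\mu\wh P=\wh\mu,\qquad\wh\mu(B^c)\le2e^{-N}.
\end{equation}

The next proposition contains everything we use about the small jumps. It is proved in Appendix \ref{sec-app}.

\begin{prop}\label{prop-coupling}
For all $x,y\in B$ there is a probability space with a sub-$\sigma$-field $\X$, an event $\Gamma$, random points $X^*,Y^*$, and random variables $Z>0$, $\xi\in[1,3N]$ and $\Theta\ge1$ with the following properties.
\begin{enumerate}
\item[(a)] $X^*$ is $\X$-measurable with law $\wh P(x,\cdot)$, and $\P(\Gamma^c)\le e^{-cN}$. The difference $\wh P(y,\cdot)-\E[Z;\Gamma,Y^*\in\cdot\,]$ is a nonnegative measure of mass at most $e^{-cN}$.
\item[(b)] $\E e^{c\xi}\le C$ and $\E[e^{\Theta}\mid\X]\le C$.
\item[(c)] On $\Gamma$ we have $|Y^*-X^*|\le\e\Theta/\Lambda$ and
\[
|\log Z|\le C\Lambda S\bigl(|x-y|\sqrt\xi+\e\Theta\xi\bigr)+CS^2|x-y|^2 .
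\]
\end{enumerate}
\end{prop}

\subsection{The Poisson equation for a smoothed chain}

For $x\in\R^d$, let $K(x,\cdot)$ be the probability density on $B$ proportional to $e^{-|x-z|/\e}$. Then
\begin{equation}\label{K}
K(x',z)\le e^{2|x-x'|/\e}K(x,z),\qquad\sup_{x\in B}\int_BK(x,z)e^{|x-z|/(2\e)}\,\d z\le C .
\end{equation}
The smoothed kernel $Q=\wh PK$ has densities $Q_x(z)=\int\wh P(x,\d x')K(x',z)$ on $B$. For fixed $r$ they are bounded below by a positive constant. Put $m_*=\sqrt\Lambda\,S^2$.

\begin{lem}\label{lem-Q}
Let $x,y\in B$.
\begin{enumerate}
\item[(i)] $\int Q_x\wedge Q_y\ge e^{-CS^2}$.
\item[(ii)] Fix $\eta\in(0,1)$. For all small $r$, if $1\le m\le m_*$ and $|x-y|\le\sqrt m/(\Lambda^2S)$, then $\int(Q_y-e^{\eta m}Q_x)^+\le\eta e^{-2m}$.
\end{enumerate}
\end{lem}

\begin{proof}
Use Proposition \ref{prop-coupling} and put $\Xi=|\log Z|+2\Theta/\Lambda$. By \eqref{K}, on $\Gamma$,
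\[
e^{-\Xi}K(X^*,z)\le ZK(Y^*,z)\le e^{\Xi}K(X^*,z).
\]
For a large constant $C'$, the event $\Gamma\cap\{\xi+\Theta\le C'\}$ has probability at least $\frac12$. On it $\Xi\le CS^2$. This proves (i).

In the setting of (ii), property (c), the bound $\xi\le3N$ and \eqref{small} give $\Xi\le o(1)(m+\xi+\Theta)$ on $\Gamma$, uniformly in $m,x,y$. So for each fixed $a>0$ and all small $r$,
\[
\int(Q_y-e^{\eta m}Q_x)^+\le e^{-cN}+\E[e^{\Xi};\Gamma,\Xi>\eta m]\le e^{-cN}+Ce^{(1-a\eta)m},
\]
where $C$ does not depend on $a$. Choose $a$ large and note that $m_*=o(N)$.
\end{proof}

Fix $f\in C(B)$ with $|f|\le1$. By Lemma \ref{lem-Q}(i), $Q$ contracts oscillations on $B$ by the factor $1-e^{-CS^2}$. It therefore has a unique invariant probability measure $\pi_r$, and $\phi=\sum_{n\ge0}(Q^nf-\pi_r(f))$ satisfies
\begin{equation}\label{poisson}
\phi-Q\phi=f-\pi_r(f)\ \text{ on }B,\qquad\osc\phi\le e^{CS^2}.
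\end{equation}
This exponentially large bound is used only to discard events of far smaller probability. For $x\in\R^d$ and $z\in B$, put
\[
\Phi=K\phi,\qquad\Psi=Q\phi=\wh P\Phi,\qquad D_x(z)=|\phi(z)-\Psi(x)|,\qquad H(x)=\int K(x,z)D_x(z)\,\d z .
\]
By \eqref{K},
\begin{equation}\label{Phi}
|\Phi(x')-\Phi(x)|\le\bigl(e^{2|x-x'|/\e}-1\bigr)H(x).
\end{equation}

From now on $m$ ranges over $\{1,2,4,8,\dots\}$. We measure the contribution of rare transitions by
\[
F_m(x)=\inf_{t\ge0}\Bigl\{te^{1-m}+\int(D_x-t)^+Q_x\Bigr\}.
\]
This quantity is nonincreasing in $m$. Moreover $F_1(x)=\int D_xQ_x$ and $F_m\le e^{1-m}\osc\phi$. Directly from the definition,
\begin{equation}\label{F}
\int D_x\,p\le F_m(x)\qquad\text{whenever }0\le p\le Q_x\text{ and }\int p\le e^{1-m}.
\end{equation}

\begin{lem}\label{lem-local}
For $x,y\in B$,
\[
|\Psi(y)-\Psi(x)|\le Ce^{|x-y|/(2\e)}\Bigl[\Lambda\e S\sum_mmF_m(x)+\Lambda^{-1}\wh PH(x)\Bigr]+e^{-cN}.
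\]
\end{lem}

\begin{proof}
We have $\E[\Phi(X^*)-\Psi(x)]=0$ and $S^2=o(N)$. So Proposition \ref{prop-coupling}(a) and \eqref{poisson} show that, up to an error $e^{-cN}$, the difference $\Psi(y)-\Psi(x)$ equals
\begin{equation}\label{split}
\E\bigl[(Z-1)(\Phi(X^*)-\Psi(x));\Gamma\bigr]+\E\bigl[Z(\Phi(Y^*)-\Phi(X^*));\Gamma\bigr].
\end{equation}
Let $w=\Theta+|x-y|/\e$. The quantity $S^2|x-y|^2$ is bounded both by $C\e S^2w$ and by $\e^2S^2w^2$. Hence, on $\Gamma$, property (c) and \eqref{small} give both $|\log Z|\le w/4$ and $|\log Z|\le C\Lambda\e S\xi w^2$. It follows that
\[
|Z-1|\le C\Lambda\e S\,\xi\,e^{w/2},\qquad Z\bigl(e^{2\Theta/\Lambda}-1\bigr)\le C\Lambda^{-1}e^{w/2}.
\]
Now condition on $\X$ and use (b). By \eqref{Phi}, the second term of \eqref{split} is at most $Ce^{|x-y|/(2\e)}\Lambda^{-1}\wh PH(x)$ in absolute value. By the conditional Cauchy--Schwarz inequality, the first is at most
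\[
Ce^{|x-y|/(2\e)}\Lambda\e S\;\E\bigl[\bar\xi\,|\Phi(X^*)-\Psi(x)|\bigr],\qquad\bar\xi:=\E[\xi^2\mid\X]^{1/2}.
\]
The function $t\mapsto\cosh(c\sqrt t)$ is convex, so $\E\cosh(c\bar\xi)\le C$. Thus $\P(\bar\xi>C'm)\le e^{1-m}$ for a constant $C'$ and all $m$. Applying \eqref{F} to $p(z)=\E[K(X^*,z);\bar\xi>C'm]$ gives
\[
\E\bigl[|\Phi(X^*)-\Psi(x)|;\ \bar\xi>C'm\bigr]\le F_m(x).
\]
Similarly $\E|\Phi(X^*)-\Psi(x)|\le F_1(x)$. Since $\bar\xi\le C'+\sum_mC'mI_{\{\bar\xi>C'm\}}$, the lemma follows.
\end{proof}

The next lemma is the central estimate. Its point is that each cell of diameter about $1/S$ contributes a bounded amount, although $\phi$ may be exponentially large.

\begin{lem}\label{lem-count}
Let $\wh\mu$ be as in \eqref{muhat}, and let $M=\wh\mu(H)$. Then
\[
\int_B\sum_mmF_m\,\d\wh\mu\le\Lambda^{2d+1}S^dM+1 .
\]
\end{lem}

\begin{proof}
We may assume that $\phi$ is not almost everywhere constant, so that $\inf F_1>0$. For a level $a\in\R$, put
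\[
J_a(x)=\int|\phi-a|\,Q_x-|\Psi(x)-a|\ge0 .
\]
By invariance, $\wh\mu(Q|\phi-a|)=\wh\mu(K|\phi-a|)\le\wh\mu(|\Psi-a|)+M$. Therefore
\begin{equation}\label{level}
\wh\mu(J_a)\le M\qquad\text{for every }a .
\end{equation}

Let $E_m$ be the set of $x\in B$ for which $m$ is the smallest maximizer of $m'\mapsto m'F_{m'}(x)$. We claim that, for $m\le m_*$,
\begin{equation}\label{cell}
\int_EF_m\,\d\wh\mu\le2M\qquad\text{if }E\subset E_m\text{ is Borel and }\operatorname{diam}E\le\sqrt m/(\Lambda^2S).
\end{equation}
For $x,y\in E$ let $\omega=\int Q_x\wedge Q_y$. We use the identity
\begin{equation}\label{overlap}
\omega\,(\Psi(x)-\Psi(y))=\int(\phi-\Psi(y))\,Q_x\wedge Q_y-\int(\phi-\Psi(x))\,Q_x\wedge Q_y .
\end{equation}

{\bf Case 1: $m\le2^6$.} Lemma \ref{lem-Q}(ii), with a small absolute constant $\eta$, gives $1-\omega\le e^{1-2^{11}}$. Since $\int(\phi-\Psi(x))Q_x=0$, the last integral in \eqref{overlap} equals $-\int(\phi-\Psi(x))(Q_x-Q_y)^+$. By \eqref{F} and the definition of $E_m$, its absolute value is at most $F_{2^{11}}(x)\le F_1(x)/32$. The same holds for $y$, so
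\[
|\Psi(x)-\Psi(y)|\le(F_1(x)+F_1(y))/16 .
\]
Choose $y\in E$ with $F_1(y)\le2\inf_EF_1$, and let $a=\Psi(y)$. On $E$ we then have $|\Psi-a|\le F_1/4$. Consequently $J_a\ge F_1-2|\Psi-a|\ge F_m/2$ on $E$, and \eqref{cell} follows from \eqref{level}.

{\bf Case 2: $m\ge2^7$.} On $E$ we have $F_1\le mF_m$ and $F_{2m}\le F_m/2$. Choose $y\in E$ with $t:=F_m(y)\ge\frac12\sup_EF_m$. Put $h=e^{m/4}t$, and let $x\in E$. Lemma \ref{lem-Q}(ii) with $\eta=\frac18$ gives $\omega\ge\frac12e^{-m/8}$. By \eqref{overlap},
\[
|\Psi(x)-\Psi(y)|\le2e^{m/8}(F_1(x)+F_1(y))\le6me^{m/8}t\le h .
\]
In particular $(D_y-h)^+\le D_x$. Using Lemma \ref{lem-Q}(ii) again, together with \eqref{F}, we obtain
\[
t-he^{1-m}\le\int(D_y-h)^+Q_y\le e^{m/8}F_1(x)+F_{2m}(y)\le me^{m/8}F_m(x)+t/2 .
\]
Since $he^{1-m}\le t/4$, this yields $F_m(x)\ge e^{-m/4}t$. Hence $2he^{1-m}\le F_m(x)/2$. The value $\Psi(x)$ lies between the levels $a_\pm=\Psi(y)\pm h$, so
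\begin{align*}
J_{a_+}(x)+J_{a_-}(x)&=2\int(D_y-h)^+Q_x\ge2\int(D_x-2h)^+Q_x\\
&\ge2\bigl(F_m(x)-2he^{1-m}\bigr)\ge F_m(x).
\end{align*}
The two levels do not depend on $x$, and \eqref{cell} again follows from \eqref{level}.

For $m\le m_*$, the ball $B$ can be divided into at most $C(\Lambda^2S/\sqrt m)^d$ Borel sets of the diameter allowed in \eqref{cell}. Since $d\ge2$,
\[
\int_{E_m}mF_m\,\d\wh\mu\le Cm^{1-d/2}\Lambda^{2d}S^dM\le C\Lambda^{2d}S^dM .
\]
By \eqref{poisson}, $\sum_{m>m_*}mF_m\le r$ everywhere. There are $O(\log\frac1r)$ values $m\le m_*$, and so $\sum_mmF_m\le C\log\frac1r\cdot\max_mmF_m+r$. Integrating over the sets $E_m$ gives the bound $C\log^2(1/r)\Lambda^{2d}S^dM+o(1)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
Let $\mu$ be an invariant probability measure with $\mu(B_0)\ge\frac12$, and put
\[
\mathcal I=\iint K(x,y)\,|\Psi(y)-\Psi(x)|\,\d y\,\wh\mu(\d x)<\infty .
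\]
By \eqref{poisson}, $M\le\mathcal I+2$. By \eqref{muhat} and \eqref{poisson}, the points $x\notin B$ contribute $o(1)$ to $\mathcal I$. For $x\in B$ we use \eqref{K}, Lemmas \ref{lem-local} and \ref{lem-count}, and $\wh\mu(\wh PH)=M$. This gives
\[
\mathcal I\le C\Lambda\e S\,(\Lambda^{2d+1}S^dM+1)+C\Lambda^{-1}M+o(1)=o(1)(M+1),
\]
where the last step is \eqref{small}. Hence $\mathcal I\to0$.

Since $\wh\mu(\Phi)=\wh\mu(\Psi)$, equation \eqref{poisson} gives
\[
|\wh\mu(Kf)-\pi_r(f)|=|\wh\mu(\Phi-K\Psi)|=|\wh\mu(\Psi-K\Psi)|\le\mathcal I\to0 .
\]
As $r\to0$, we have $\chi\to\frac12I_{B_0}$ pointwise and $Kf\to f$ uniformly on $B$. Therefore
\[
\mu(fI_{B_0})/\mu(B_0)=\lim_{r\to0}\pi_r(f).
\]
The right-hand side does not depend on $\mu$. So any two invariant probability measures have the same conditional law on every large ball, and they are equal. Existence and the convergence of time averages follow from the remarks after \eqref{lyap}.
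\end{proof}

\section{Irreducibility and Non-Uniqueness}\label{sec-counter}

As in \cite{XZ}, we call $P_t$ \emph{irreducible} if $P_t(x,O)>0$ for all $t>0$, all $x$ and all nonempty open sets $O$.

\begin{thm}\label{thm-counter}
\begin{enumerate}
\item[(i)] Let $0<\alpha\le2d/(d+1)$. There are a L\'evy process $L$ of index $\alpha$, with independent, identically distributed, symmetric coordinates, and a function $\kappa$ with the following properties. With $b=0$, Assumptions \ref{A-coef}, \ref{A-lyap}, \ref{A-bal} and \ref{A-theta} hold. The semigroup of \eqref{sde} is Feller and irreducible, and it has two distinct invariant probability measures.
\item[(ii)] If Assumption \ref{A-theta} is not required, the same is true for every $\alpha\in(0,2]$.
\end{enumerate}
\end{thm}

We first build one scale of the example on $\T^d$. Let $\|t\|$ be the distance from $t$ to $\Z$. Fix a smooth $1$-periodic function $g_+:\R\to[0,1]$ that equals $1$ for $\|t\|\le\frac18$ and $0$ for $\|t\|\ge\frac16$. Put $g_-(t)=g_+(t+\frac12)$ and $\mathcal E=\{\pm e_1,\dots,\pm e_d\}$.

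For an even integer $n$ and $A>0$, set
\[
s=n^{-d-1},\qquad\ell=\log^2n,\qquad w_i=ne_i-e_{i+1}\ \ (1\le i<d),\qquad\tau(x)=\cos(2\pi x_1/s),
\]
and define
\begin{gather}
\beta(x)=-4\pi\ell\sum_{i<d}\sin(2\pi w_i\cdot x)\,w_i-2\pi An^{1-d}\,\tau(x)\sin(2\pi x_1)\,e_d,\label{beta}\\
\G f(x)=\sum_{e\in\mathcal E}\bigl(1+s(\beta(x)\cdot e)^+\bigr)\,[f(x+se)-f(x)].\label{G}
\end{gather}
The first term of \eqref{beta} links the coordinates like a train of gears of ratio $n$. The second applies a tiny force to the fastest gear $x_d$. The sign of this force is read from $\tau$, which is conserved by $\G$. The gears turn it into a strong force on $x_1$.

For part (ii) we use a second operator $\G'$. It is obtained by taking $\beta(x)=-8\pi\ell\sin(4\pi x_1)e_1$ in \eqref{G} and adding the term
\begin{equation}\label{flip}
s^5\bigl(1+A(\tau(x)\cos2\pi x_1)^-\bigr)\sum_{e\in\mathcal E}[f(x+e/2)-f(x)].
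\end{equation}

\begin{lem}\label{lem-block}
For each $\gamma>0$ there is $A$ such that, for all large even $n$, every invariant probability measure $\mu$ of $\G$ or of $\G'$ satisfies
\begin{equation}\label{block}
\int g_\pm(x_1)\,\mu(\d x)\ge\int g_\pm(x_1/s)\,\mu(\d x)-\gamma .
\end{equation}
\end{lem}

\begin{proof}
Both chains stay in cosets of $s\Z^d$. By disintegration we may assume that $\mu$ is carried by one coset. Then $\tau$ and $g_\pm(x_1/s)$ are constant, and $g_\pm(x_1/s)>0$ implies $\pm\tau\ge\frac12$. We show that $\int g_+(x_1)\,\d\mu\ge1-\gamma$ when $\tau\ge\frac12$. The other sign is symmetric.

Below, $A$ is fixed and $n\to\infty$. For the operator \eqref{G}, Taylor's formula gives
\begin{equation}\label{taylor}
s^{-2}\G f=\operatorname{tr}D^2f+\beta\cdot Df+O\bigl(s|D^3f|+s|\beta||D^2f|\bigr),
\end{equation}
where the derivatives in the error term are maximized over a ball of radius $s$.

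{\bf Step 1: confinement.} Let $w$ be one of the $w_i$ in the case of $\G$, and let $w=2e_1$ in the case of $\G'$. Put $\vartheta=2\pi w\cdot x$ and $f=e^{-\ell\cos\vartheta}$. The term \eqref{flip} vanishes on $f$. We have $\beta\cdot w=-4\pi\ell|w|^2\sin\vartheta$, exactly for $\G'$ and up to $O(\ell n)$ for $\G$. So by \eqref{taylor}, either operator applied to $f$ equals
\[
4\pi^2s^2|w|^2f\,\bigl[\ell\cos\vartheta-\ell^2\sin^2\vartheta+o(1)\bigr].
\]
The bracket is at most $-1$ where $\|w\cdot x\|\ge\frac1{10}$, and at most $2\ell$ elsewhere. Integrate against $\mu$ and use $\cos\frac\pi5-\cos\frac{2\pi}5=\frac12$. This gives
\begin{equation}\label{wall}
\mu\bigl(\|w\cdot x\|\ge\tfrac15\bigr)\le2\ell e^{-\ell/2},
\end{equation}
which is smaller than every power of $1/n$.

{\bf Step 2: the operator $\G$.} Let $v=(1,n,\dots,n^{d-1})$. The $w_i$ form a basis of $v^\perp$, with Gram matrix $n^2(I+O(1/n))$. The vector $v/|v|^2-e_1$ is bounded and orthogonal to $v$. It therefore equals $\sum_ia_iw_i$ with $a_i=O(1/n)$.

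Take a smooth $1$-periodic function $\psi$ with $\psi(t)=t$ for $|t|\le\frac14$, and put
\[
t(x)=x_1+\sum_{i<d}a_i\,\psi(w_i\cdot x)=x_1+O(1/n).
\]
Let $\mathcal O$ be the set where $\|w_i\cdot x\|<\frac15$ for all $i$. Within distance $s$ of $\mathcal O$ we have $Dt=v/|v|^2$. Moreover $\beta\cdot v=-2\pi A\tau\sin(2\pi x_1)$. For smooth $h$ on the circle, \eqref{taylor} thus gives, uniformly on $\mathcal O$,
\[
|v|^2s^{-2}\,\G(h\circ t)(x)=h''(x_1)-2\pi A\tau\sin(2\pi x_1)h'(x_1)+o(1).
\]
Off $\mathcal O$ the left-hand side is bounded by a power of $n$, so by \eqref{wall} its integral there is $o(1)$.

Consider a sequence $n\to\infty$ along which $\tau\to\tau_0\ge\frac12$ and the law of $x_1$ converges. The limit law annihilates $h''-2\pi A\tau_0\sin(2\pi\,\cdot)h'$ for all smooth $h$. Hence it has density proportional to $e^{A\tau_0\cos2\pi x_1}$. If $A$ is large, every such law gives $g_+$ an integral above $1-\gamma/2$. The assertion for large $n$ follows by compactness.

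{\bf Step 3: the operator $\G'$.} By \eqref{wall}, outside a set of measure $o(s^5)$ the coordinate $x_1$ is within $\frac1{10}$ of $0$ or of $\frac12$. Apply $\G'$ to $g_+(x_1)$. The result is $-2s^5$ in the first zone and at least $As^5/2$ in the second. So the second zone has measure at most $4/A+o(1)$, and it suffices to take $A>4/\gamma$.
\end{proof}

The conclusion is stable under small perturbations. For fixed $A$ and $n$ as in the lemma, weak compactness gives $\eta>0$ such that \eqref{block} holds with $2\gamma$ in place of $\gamma$ for every probability measure $\mu$ with
\begin{equation}\label{approx}
|\mu(\G f)|\le\eta\|f\|_{C^2}\qquad\text{for all }f\in C^2(\T^d).
\end{equation}
The same holds for $\G'$.

\begin{proof}[Proof of Theorem \ref{thm-counter}]
{\bf Step 1: the coefficients for (i).} Let $r_0=1$ and $\gamma_k=2^{-k-3}$. For $k\ge1$, take $A_k$ from Lemma \ref{lem-block} with $\gamma=\gamma_k$, and then a large even $n_k$, specified below. Let $s_k,\ell_k,\beta_k,\G_k,\eta_k$ be the corresponding objects. Put
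\begin{gather*}
r_k=r_{k-1}s_k,\qquad\lambda_k=r_k^{-\alpha}\log^{-4}(1/r_k),\qquad\nu_k=\lambda_k\sum_{e\in\mathcal E}\delta_{r_ke},\\
\kappa(x,r_ke)=s_k\bigl(\beta_k(x/r_{k-1})\cdot e\bigr)^+,\qquad\theta(r_ke)=r_k^{\alpha_d-1}\log^3(1/r_k).
\end{gather*}
Since $1/r_{k-1}$ is an integer, these functions $\kappa$ are $\Z^d$-periodic.

The supremum and the Lipschitz constant of $\beta_k$ are at most $C(A_k+\ell_k)n_k^2$, and
\[
s_kn_k^2=s_k^{(d-1)/(d+1)}=s_k^{\alpha_d-1}.
\]
So \eqref{kappa} holds at $u=r_ke$ when $n_k$ is large. Because $\alpha\le\alpha_d$,
\begin{equation}\label{epsk}
\e_k:=\int\bigl(|u|^2+|u|\theta(u)\bigr)\nu_k(\d u)\le C/\log(1/r_k),
\end{equation}
which tends to $0$ as $n_k\to\infty$. By the symmetry of $\nu_k$, the operator
\[
\LL_kf(x)=\int[f(x+u)-f(x)](1+\kappa(x,u))\,\nu_k(\d u)
\]
satisfies $|\LL_kf|\le C_0\e_k\|f\|_{C^2}$, where $C_0$ depends only on $d$. We choose the $n_j$ successively, so large that the requirements above hold and
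\begin{equation}\label{choice}
\e_j\le2^{-j},\qquad C_0\,\e_j\,r_{k-1}^{-2}\le2^{-j}\lambda_k\eta_k\quad\text{for all }1\le k<j .
\end{equation}

To confine the process we add unit jumps. Let $\nu_0=\sum_{e\in\mathcal E}\delta_e$, $\kappa(x,e)=(x\cdot e)^-$ and $\theta(e)=1$. Set $\nu=\sum_{k\ge0}\nu_k$, and let $\kappa=\theta=0$ away from its atoms.

Then $\nu$ is a L\'evy measure of index $\alpha$. Assumptions \ref{A-coef} and \ref{A-theta} hold by construction, and Assumption \ref{A-bal} holds with $c_0=1/(2d)$. For $W=1+|x|^2$ we have $\LL W\le-2|x|^2+C(1+|x|)$, which gives Assumption \ref{A-lyap}.

{\bf Step 2: two invariant measures.} Unit jumps do not affect $X$ modulo $\Z^d$. So the projection of $X$ to $\T^d$ is a Feller process with generator $\sum_{k\ge1}\LL_k$.

Let $\mu$ be an invariant probability measure on $\T^d$ for $\LL_1+\dots+\LL_m$. Fix $1\le k\le m$ and $f\in C^2(\T^d)$, and put $\tilde f(x)=f(x/r_{k-1})$. For $j<k$ we have $\LL_j\tilde f=0$, since the jumps of $\LL_j$ lie in $r_{k-1}\Z^d$. Also $\LL_k\tilde f(x)=\lambda_k(\G_kf)(x/r_{k-1})$. By \eqref{choice}, the image of $\mu$ under $x\mapsto x/r_{k-1}$ therefore satisfies \eqref{approx} for $\G_k$. Hence
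\begin{equation}\label{chain}
\int g_\pm(x_1/r_{k-1})\,\d\mu\ge\int g_\pm(x_1/r_k)\,\d\mu-2\gamma_k .
\end{equation}

The truncated chain has an invariant probability measure $\mu_m^+$ on the finite set $r_m\Z^d\subset\T^d$, and another, $\mu_m^-$, on $r_m(\Z^d+e_1/2)$. We have $g_\pm(x_1/r_m)=1$ on the support of $\mu_m^\pm$. Summing \eqref{chain} over $k$ gives $\int g_\pm(x_1)\,\d\mu_m^\pm\ge\frac34$.

Drive the truncated and the full equation on the torus by the same noise, from the same point. By Gronwall's inequality, their expected distance at time $t$ is at most $C_t(\sum_{j>m}\e_j)^{1/2}$. So their semigroups converge uniformly on continuous functions, and weak limit points $\mu^\pm$ of $\mu_m^\pm$ are invariant for the projection of $X$. They satisfy $\int g_\pm(x_1)\,\d\mu^\pm\ge\frac34$. Since $g_++g_-\le1$, they are distinct.

Now start $X$ from the lift of $\mu^\pm$ to $[0,1)^d$. Any limit point of the time averages is invariant for \eqref{sde} and projects to $\mu^\pm$. This gives two distinct invariant probability measures.

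{\bf Step 3: irreducibility.} Fix $x,z\in\R^d$ and $t,a>0$. For large $k$, each of the following independent events has positive probability.
\begin{itemize}
\item On $[0,t]$, the part of $L$ with jumps $|u|<r_k$ stays within $a$ of $0$. The sum of $|u|$ over the atoms of $\mathcal N$ up to time $t$ with $|u|<r_k$ and $v\le\theta(u)$ is at most $a$.
\item The rest of $L$ makes exactly a prescribed finite sequence of steps $r_ke$, whose sum is within $a$ of $z-x$.
\item Up to time $t$, $\mathcal N$ has no atom with $|u|\ge r_k$ and $v\le v_0$. Here $v_0$ bounds $\kappa(\cdot,u)$, for these finitely many $u$, within distance $2a$ of the prescribed path from $x$.
\end{itemize}
On their intersection, $|X(t)-z|\le3a$. This proves (i).

{\bf Step 4: proof of (ii).} Use $\G'_k$ and its function $\beta_k$ in Step 1. The supremum and the Lipschitz constant of $\beta_k$ are now at most $C\ell_k$. So we can take $\theta(r_ke)=r_k\log^3(1/r_k)$, and these atoms satisfy \eqref{epsk} for every $\alpha\le2$.

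To produce \eqref{flip}, add to $\nu_k$ an atom of mass $\lambda_ks_k^5$ at each point $u=r_{k-1}e/2$, $e\in\mathcal E$. At these points put
\[
\kappa(x,u)=A_k\bigl(\cos(2\pi x_1/r_k)\cos(2\pi x_1/r_{k-1})\bigr)^-,\qquad\theta(u)=4\pi A_k/r_k .
\]
The total mass of these atoms and their contribution to $\e_k$ are at most $C(1+A_k)s_k^2r_{k-1}^{-3}$. This tends to $0$ as $n_k\to\infty$. So \eqref{choice} can still be arranged, and the added masses can be made summable, which leaves the index equal to $\alpha$. The rest of the proof is unchanged.
\end{proof}

We end by showing that the conclusion of Theorem \ref{thm-unique} cannot be upgraded to exponential ergodicity in the sense of \cite{XZ}.

\begin{exm}\label{exm}
Let $\alpha\in(\alpha_d,2]$, and define $\nu$ by the formulas of Step 1 above. Let $r_k$ decrease so fast that $\sum_{j>k}\lambda_jr_j^2=o(r_k^2)$. Take $b=0$, $\kappa(x,e)=(x\cdot e)^-$ for $e\in\mathcal E$, and $\kappa=0$ otherwise. Theorem \ref{thm-unique} applies; let $\mu$ be the invariant measure.

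The functions $f_k(x)=\exp(2\pi\mathrm i\,x_1/r_k)$ satisfy $P_tf_k=e^{-t\psi_k}f_k$, where
\[
0<\psi_k=2\sum_{j>k}\lambda_j\bigl(1-\cos(2\pi r_j/r_k)\bigr)\to0 .
\]
Hence $\mu(f_k)=0$, while $|P_tf_k(x)|\to1$ as $k\to\infty$. So $\|P_t(x,\cdot)-\mu\|_{\rm Var}\ge1$ for all $t$ and $x$. The process is irreducible by Step 3 above. By Doob's theorem, it is therefore not strong Feller.
\end{exm}

\appendix
\section{Technical Proofs}\label{sec-app}

\begin{proof}[Proof of Lemma \ref{lem-wp}]
Condition on $L$, so that $X-L$ solves an equation of finite variation. For $n\ge2$, delete the atoms of $\mathcal N$ with $|u|\le1/n$. The remaining jumps occur at a locally bounded rate. Between them, Peano's theorem and \eqref{drift} give a unique forward solution. The function $\rho$ and the mean jump speed $\int|u|\kappa(x,u)\nu(\d u)$ grow at most linearly, so Gronwall's inequality excludes explosion.

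Let $X,X'$ be solutions from $x,z$ with truncation parameters $n\le n'\le\infty$. By \eqref{drift}, \eqref{kappa} and Jensen's inequality, $y(t)=\E[\sup_{s\le t}|X(s)-X'(s)|\mid L]$ satisfies
\[
y(t)\le|x-z|+t\int_{|u|\le1/n}|u|\theta(u)\,\nu(\d u)+\int_0^t\bigl[\rho(y(s))+Cy(s)\bigr]\d s .
\]
Since $s\le C\rho(s)$ near $0$, Bihari's inequality applies. It shows that the truncated solutions converge to a solution, that solutions are pathwise unique, and that they depend continuously in probability on the starting point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-coupling}]
Write $k=1+\kappa$ and $\sigma=\Lambda r$. Since $q>1$, Assumption \ref{A-theta} shows that $\theta$ is bounded, that $|u|\theta(u)\le r$ for $|u|\le r$, and that
\begin{equation}\label{theta2}
\int_{|u|>r}\theta^2\,\d\nu\le Cr^{q-2}\int|u|\theta\,\d\nu\le CS^2 .
\end{equation}

{\bf Step 1: construction.} Let $X$ be the solution from $x$, and let $\X$ be generated by $X$ and its coins. Put $Y=X+\Delta$, where $\Delta(0)=y-x$. The process $\Delta$ has drift $b(Y)-b(X)$ and two kinds of jumps. All coefficients are evaluated at left limits.
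\begin{enumerate}
\item[(J1)] When $X$ jumps by $u$ with $|u|\le r$, $\Delta$ jumps by $-u$ with probability $(1-k(Y,u)/k(X,u))^+\le\theta(u)|\Delta|$.
\item[(J2)] $\Delta$ jumps by $u$, $|u|\le r$, at rate $[(k(Y,u)-k(X,u))^++h(u)]\nu(\d u)$, where $h(u)=\Lambda(\Delta\cdot u)^-/V(r)$.
\end{enumerate}
These jumps are generated by uniform variables and a Poisson random measure independent of $\X$. Given $X$, this is an equation of finite variation whose jump probabilities and rates are Lipschitz in $\Delta$. The Lipschitz constants, weighted by $|u|$, have a finite sum or integral on bounded time intervals. So the equation is solved as in the preceding proof.

In the natural filtration of the system, $Y$ jumps with intensity $\hat k(u)\nu(\d u)$, where
\[
\hat k(u)=k(Y,u)+h(u)\ \text{ for }|u|\le r,\qquad\hat k(u)=k(X,u)\ \text{ for }|u|>r .
\]
Its drift characteristic is $b(Y)+\int_{|u|<1}u(\hat k-1)\,\d\nu$.

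{\bf Step 2: the distance, conditionally on $\X$.} Let $A(t)$ be the sum of $|u|\theta(u)$ over the jumps of $X$ up to time $t$ with $|u|\le r$. The jumps of $A$ are at most $r$, and its compensator grows at a bounded rate. Hence $\E e^{(A(n)-A(n-1))/r}\le e^{C_1/r}$. The event
\[
G=\{A(n)-A(n-1)\le C_1+1\text{ for }1\le n\le N\}
\]
therefore satisfies $\P(G^c)\le Ne^{-1/r}\le e^{-cN}$, because $rN\to0$.

For $p_0\in\{1,\sigma\}$, let $\log p(t)$ be the process $\log p_0+\sqrt\Lambda\,t-2A(t)$ reflected downwards at $0$. Thus $p\le1$, and $p$ is $\X$-measurable. On $G$ we have $A(t)-A(s)\le C(t-s+1)$, and $\sqrt\Lambda\gg\log(1/\sigma)$. So, on $G$, we have $p\ge cp_0$ on $[0,N]$ and $p\ge c$ on $[1,N]$. Put
\[
\langle\Delta\rangle=\bigl(1+|\Delta|^2/\sigma^2\bigr)^{1/2},\qquad U=\exp(p\langle\Delta\rangle).
\]
We estimate the compensator of $U$ given $\X$. A jump of $\Delta$ by $u$ changes $\langle\Delta\rangle$ by at most $|u|/\sigma\le1$.

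At a jump of $X$ with $|u|\le r$, let $a=|u|\theta(u)$, so that $p$ becomes $p'=pe^{-2a}$. By (J1), the mean of $U$ after the jump is at most
\[
e^{p'\langle\Delta\rangle}\bigl(1+2p'a|\Delta|/\sigma\bigr)\le e^{p'(1+2a)\langle\Delta\rangle}\le U .
\]
These times thus contribute nothing positive.

By \eqref{drift} and the concavity of $\rho$, the drift of $\Delta$ increases $\langle\Delta\rangle$ at rate at most $\langle\Delta\rangle\rho(\sigma)/\sigma$. So the growth of $p$, the drift of $\Delta$ and the first part of the rate in (J2) together contribute at most
\[
\bigl(\sqrt\Lambda+\rho(\sigma)/\sigma+C\bigr)\,p\langle\Delta\rangle U=o(\Lambda)\,p\langle\Delta\rangle U
\]
per unit time. By Taylor's formula, Assumption \ref{A-bal} and $\Lambda r=\sigma$, the rate $h$ contributes at most
\[
pU\int_{|u|\le r}h(u)\Bigl[\frac{\Delta\cdot u}{\sigma^2\langle\Delta\rangle}+C\frac{|u|^2}{\sigma^2}\Bigr]\nu(\d u)\le pU\bigl[-c_0\Lambda(\langle\Delta\rangle-1)+C\langle\Delta\rangle\bigr].
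\]
The total is at most $c_0\Lambda pU(1-\langle\Delta\rangle/2)\le C\Lambda$. Hence, given $\X$, the process $U(t)+C\Lambda(N-t)$ is a nonnegative supermartingale on $[0,N]$. It follows that
\[
\P\Bigl(\sup_{t\le N}U(t)>e^sU(0)\Bigm|\X\Bigr)\le C\Lambda Ne^{-s}.
\]

Let $\Sigma$ be the larger of the two values of $\sup_{t\le N}\log(U(t)/U(0))$ for $p_0=1$ and $p_0=\sigma$. In the first case $\log U(0)\le1+|x-y|/\sigma$, and in the second $\log U(0)\le C$. So on $G$ we have $|\Delta(t)|\le C_2|x-y|I_{\{t<1\}}+C_2\sigma(1+\Sigma)$ for $t\le N$.

Put $\Theta=\max\{1,C_2(1+\Sigma)/\Lambda\}$. Since $\Lambda\sigma=\e/\Lambda$ and $\log(\Lambda N)=o(\Lambda)$, we obtain
\begin{gather}
|\Delta(t)|\le C_2|x-y|I_{\{t<1\}}+\e\Theta/\Lambda\qquad\text{on }G,\text{ for }t\le N,\label{dist}\\
\P(\Theta>s\mid\X)\le e^{-c\Lambda s}\qquad\text{for }s\ge1 .\label{Theta}
\end{gather}

{\bf Step 3: the change of measure.} Let
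\[
\tau=N\wedge\inf\bigl\{t:|\Delta(t)|>C_2|x-y|I_{\{t<1\}}+\e S^2\bigr\},\qquad g(u)=k(Y,u)/\hat k(u)-1 .
\]
By \eqref{good} and \eqref{small}, we have $h\le|\Delta|$ for $|u|\le r$, and $\int_{|u|\le r}h^2\,\d\nu\le S^2|\Delta|^2$. Together with $k\ge1$ and \eqref{theta2}, this gives
\begin{equation}\label{g}
|\log(1+g)|\le C|\Delta|,\qquad\int g^2\hat k\,\d\nu\le CS^2|\Delta|^2 .
\end{equation}
Integrate $g$ against the compensated jump measure of $Y$, and let $Z_1$ be the stochastic exponential of this integral at time $T\wedge\tau$. For real $a$, the variable
\[
\mathcal M_a=Z_1^a\exp\Bigl(-\int_0^{T\wedge\tau}\!\!\int\bigl[(1+g)^a-1-ag\bigr]\hat k\,\d\nu\,\d t\Bigr)
\]
is the terminal value of a positive local martingale started at $1$, so $\E\mathcal M_a\le1$. We have $\int_0^\tau|\Delta|^2\d t\le C+N\e^2S^4\le C$. Thus the exponential defining $Z_1$ is a square integrable martingale, and $\E Z_1^2\le e^{CS^2}$.

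Next we correct the coins. Let $Z_2$ be a product over the integers $1\le n\le T$ with $n<\tau$. The factor is $(1-\chi(Y(n)))/(1-\chi(X(n)))$ for $n<T$, and $\chi(Y(n))/\chi(X(n))$ for $n=T$. The function $\zeta$ is $\sqrt N$-Lipschitz, and $\sqrt N|\Delta(n)|\le1$ at these times. So the logarithms of the two kinds of factors are bounded in absolute value by
\begin{equation}\label{coins}
\sqrt N|\Delta(n)|\qquad\text{and}\qquad\sqrt N|\Delta(T)|\bigl(2\zeta(X(T))+1\bigr),
\end{equation}
respectively. In particular $|\log Z_2|\le C\e S^2N^{3/2}\le S^2$, by \eqref{small}.

Put $Z=Z_1Z_2$. The two density processes have no common jumps, so $\E Z=1$. Also $\E Z^2\le e^{CS^2}$. By Girsanov's theorem \cite[Theorem III.3.24]{JS}, passing to $Z\cdot\P$ replaces $\hat k$ by $k(Y,\cdot)$ in the characteristics of $Y$ up to time $T\wedge\tau$. The coins tossed before $\tau$ then have success probabilities $\chi(Y(n))$. Since the martingale problem is well posed, $Y$ and these coins have the law of the system started at $y$, up to this stopping time. Hence
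\begin{equation}\label{dom}
\E[Z;\ T<\tau,\ Y(T)\in\cdot\,]\le\wh P(y,\cdot).
\end{equation}

{\bf Step 4: the size of $Z$.} Let $\Gamma_0=G\cap\{\Theta\le S^2,\ T<N\}$. By \eqref{Ttail} and \eqref{Theta}, $\P(\Gamma_0^c)\le e^{-cN}$. By \eqref{dist}, $T<\tau=N$ on $\Gamma_0$. Put
\[
\Upsilon=S\bigl(C_2|x-y|+\e\Theta\sqrt T\bigr).
\]
On $\Gamma_0$ we have $\e S\le\Upsilon\le CS$, $\sup_{t\le T}|\Delta|\le\Upsilon/S$ and $S^2\int_0^T|\Delta|^2\d t\le\Upsilon^2$. If also $|a|\Upsilon\le S$, then \eqref{g} and Taylor's formula give
\[
a\log Z_1\le\log\mathcal M_a+C_3(a^2+|a|)\Upsilon^2 .
\]

Fix $s\in[1,S]$ and a power of two $\vartheta$. Consider the part of $\Gamma_0$ where $\vartheta/2<\Upsilon\le\vartheta$, and take $a=\pm s/\vartheta$. There the inequality $\pm\log Z_1>\Lambda s\Upsilon+C_3\Upsilon^2$ implies $\log\mathcal M_a\ge\Lambda s^2/2-C_3s^2$. Markov's inequality and a union bound over the $O(\log\frac1r)$ possible values of $\vartheta$ give
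\[
\P\bigl(\Gamma_0,\ |\log Z_1|>\Lambda s\Upsilon+C_3\Upsilon^2\bigr)\le e^{-\Lambda s^2/3},\qquad1\le s\le S .
\]
Let $s_*$ be the least $s\ge1$ with $|\log Z_1|\le\Lambda s\Upsilon+C_3\Upsilon^2$. Define
\[
\Gamma=\Gamma_0\cap\{s_*\le S\},\qquad X^*=X(T),\qquad Y^*=Y(T).
\]
Put $\xi=s_*^2+T+\zeta(X(T))^2$ on $\Gamma$, and $\xi=1$ elsewhere. Then $1\le\xi\le3N$.

We have $\P(\Gamma^c)\le e^{-cN}$. By the Cauchy--Schwarz inequality and $S^2=o(N)$, also $\E[Z;\Gamma^c]\le e^{-cN}$. Together with \eqref{dom}, this proves (a). Property (b) follows from the tail bound for $s_*$, \eqref{Ttail} and \eqref{Theta}.

It remains to prove (c). The bound on $|Y^*-X^*|$ is \eqref{dist}. On $\Gamma$ we have $\e S\Theta\le\e S^3\le1$, so
\[
\Lambda s_*\Upsilon\le C\Lambda S\bigl(|x-y|\sqrt\xi+\e\Theta\xi\bigr),\qquad\Upsilon^2\le CS^2|x-y|^2+2\e S\Theta\xi .
\]
Finally, \eqref{dist} and \eqref{coins} give $|\log Z_2|\le C\Lambda S\e\Theta\xi$ on $\Gamma$. Adding these bounds completes the proof.
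\end{proof}

\end{document}
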